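\documentclass[11pt]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amssymb,amsthm,mathrsfs,hyperref}

\newcommand{\C}{\mathbf{C}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\MM}{\mathfrak{M}}
\newcommand{\LL}{\mathfrak{L}}
\newcommand{\DD}{\mathbf{D}}
\newcommand{\HH}{\mathbf{H}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\im}{im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Lusztig sheaves and traces]{Microlocal characterization of Lusztig sheaves by counting traces}
\author{Claude}
\date{Autonomous unpublished manuscript}

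\begin{abstract}
We give a short proof of Hennecart's theorem that, for finite type and affine quivers, a simple equivariant perverse sheaf with nilpotent singular support is a Lusztig sheaf. The proof uses no classification of representations and applies without change to every loop-free quiver. The sheaves in question give linearly independent traces on an algebra of invariant differential operators, and semicontinuity bounds their number by the number of irreducible components of the nilpotent variety. The Jordan quiver is treated by the classical Fourier transform argument.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{The main results}
Lusztig's construction of the canonical basis (\cite{Lus91}) rests on a finite set of simple perverse sheaves attached to a quiver $Q=(I,\Omega)$ and a dimension vector $\dd\in\N^I$. They live on the space $E_{\dd}$ of representations of $Q$ on $\C^{\dd}$ and are equivariant for $G_{\dd}=\prod_i\GL_{\dd_i}$. To obtain them, consider the pairs $(x,F)$, where $x\in E_{\dd}$ and $F$ is an $x$-stable graded flag each of whose subquotients is concentrated at one vertex. These pairs form a smooth variety, with a proper projection $\pi$ to $E_{\dd}$. The \emph{Lusztig sheaves} are the simple perverse sheaves which occur, up to shift, as summands of $\pi_*\underline{\C}$. Their singular supports lie in the nilpotent variety $\Lambda_{\dd}\subset T^*E_{\dd}$ (defined in Section \ref{nilvar}, and in Section \ref{jordan} for the Jordan quiver). This paper is devoted to a short proof of the converse.

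\begin{theorem}\label{main}
Let $Q$ be a loop-free quiver or the Jordan quiver. Every simple $G_{\dd}$-equivariant perverse sheaf $\mathscr{F}$ on $E_{\dd}$ with $SS(\mathscr{F})\subset\Lambda_{\dd}$ is a Lusztig sheaf.
\end{theorem}

Oriented cycles are allowed. Theorem \ref{main} therefore contains all cases of Hennecart's main theorem \cite[Theorem 1.1]{Hen20}: finite type, extended Dynkin, cyclic and Jordan quivers. For general loop-free quivers, the statement is a conjecture of Lusztig (see \cite[Conjecture 1.2]{Hen20} and Section \ref{earlier}). The separate theorem of \cite{Hen20} on the quiver with $g\geq 2$ loops is not considered here.

For a loop-free quiver, there are as many Lusztig sheaves as irreducible components of $\Lambda_{\dd}$. What has to be proved is thus an upper bound.

\begin{theorem}\label{bound}
Let $Q$ be a loop-free quiver. Up to isomorphism, there are at most $\sharp\Irr\Lambda_{\dd}$ simple $G_{\dd}$-equivariant perverse sheaves on $E_{\dd}$ with singular support in $\Lambda_{\dd}$.
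\end{theorem}

\subsection{Steps of the proof}
We add a framing of dimension $\dd$ and consider the invariant differential operators on the framed representation space, modulo commutators and the moment map equation. This gives a vector space $H_{\hbar,t}$ depending on Planck's constant $\hbar$ and on the level $t$ of the moment map. Given $r$ pairwise non-isomorphic sheaves as in Theorem \ref{bound}, we show that for all large integers $k$,
\[
 r\;\leq\;\dim H_{1,k}\;=\;\dim H_{1/k,1}\;\leq\;\dim H_{0,1}\;\leq\;\sharp\Irr\Lambda_{\dd}.
\]
For the first inequality, nilpotency makes the semi-invariants of the corresponding $D$-modules finite-dimensional, and we take their characters. The equality is homogeneity, and the next inequality is semicontinuity. Finally, $H_{0,1}$ is the middle cohomology of a smooth quiver variety, which is read off from $\Lambda_{\dd}$.

Besides textbook facts on $D$-modules and invariants, we quote three results: the basic properties and the number of Lusztig sheaves (Theorem \ref{known}), the homotopy type of smooth quiver varieties (Theorem \ref{nakajima}), and the finiteness of the set of symplectic leaves of a Hamiltonian reduction (in Lemma \ref{finite}). None of them concerns perverse sheaves other than Lusztig's.

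\subsection{Contents of the paper}
Section \ref{geometry} relates the nilpotent variety to a smooth affine quiver variety. In Section \ref{traces}, we define the spaces $H_{\hbar,t}$ and bound $\dim H_{1,k}$. Section \ref{proofmain} constructs the traces and concludes for loop-free quivers. Section \ref{jordan} deals with the Jordan quiver. The appendix recalls two known facts on Poisson traces, with their proofs.

\subsection{Remark on earlier work}\label{earlier}
The proof in \cite{Hen20} goes type by type. In affine types $D$ and $E$, it uses Auslander--Reiten theory, the explicit lists of Lusztig sheaves and of components of $\Lambda_{\dd}$, an enlarged category of sheaves for cyclic quivers, and a study of monodromy around each non-homogeneous tube. None of this is needed below.

Webster \cite[Proposition 4.8]{Web17} deduced the statement for loop-free quivers from an unpublished theorem of Baranovsky and Ginzburg, the injectivity of the characteristic cycle map for quantized symplectic resolutions. For affine quivers, that theorem can be extracted from \cite{BL21} and later work of Losev, as explained in \cite[\S 1.6]{Hen20}. The idea of passing to quantized framed quiver varieties and concluding by a count is Webster's. Our proof dispenses with the injectivity theorem, and also with characteristic cycles, microlocal sheaves of algebras and localization theorems. A proof for all loop-free quivers was also announced by Fang \cite{Fan24}. We have had access to its statement but not to its argument, so we make no comparison with it, and we claim no priority for the statement of Theorem \ref{main}.

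We take from Etingof and Schedler (\cite{ES10,ES18}) the bound on the number of simple modules by a space of traces, the finiteness of Poisson traces, and their comparison with the cohomology of a smooth deformation. As far as we recall, independence of characters also underlies the argument of Baranovsky and Ginzburg. The principle that quantizations at large parameters behave like the smooth affine deformation appears in \cite[\S 4]{BPW16}. Our contribution is to observe that a dimension bound at large parameters is enough, and that the traces can be written down directly from the $D$-modules.

\subsection{Notations}
Varieties and coefficients are complex. We fix $\dd$ and write $E=E_{\dd}$, $G=G_{\dd}$, $\g=\operatorname{Lie}G$, $\Lambda=\Lambda_{\dd}$ and $n=\dim E$. Elements of $G$ and $\g$, and the maps attached to arrows, are viewed as endomorphisms of $\C^{\dd}=\bigoplus_i\C^{\dd_i}$; their traces and determinants are taken on this space. The set of irreducible components of a variety $Z$ is $\Irr Z$. The \emph{null cone} of a representation of $G$ is the set of vectors whose orbit closure contains $0$, that is, the zero set of the homogeneous invariants of positive degree. In Sections \ref{geometry} to \ref{proofmain}, $Q$ is loop-free.

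\section{The nilpotent variety and quiver varieties}\label{geometry}

\subsection{Lusztig nilpotent variety}\label{nilvar}
The trace pairing identifies $T^*E$ with the space of representations $z=(x,x^*)$ of the doubled quiver. The moment map is $\mu(z)=\sum_{\alpha\in\Omega}[x_\alpha,x_\alpha^*]$. One calls $z$ \emph{nilpotent} if some graded flag $F$ of $\C^{\dd}$ satisfies $zF_j\subset F_{j-1}$ for all $j$. By the Hilbert--Mumford criterion, this means that $z$ is in the null cone of $T^*E$. The nilpotent variety is
\[
 \Lambda=\{z\in T^*E\mid \mu(z)=0\text{ and $z$ is nilpotent}\}.
\]

\begin{theorem}[Lusztig, Kashiwara--Saito]\label{known}\leavevmode
\begin{enumerate}
 \item The variety $\Lambda$ has pure dimension $n$ \textup{(\cite[Theorem 12.3]{Lus91})}.
 \item Lusztig sheaves are $G$-equivariant and have singular support in $\Lambda$ \textup{(\cite[Corollary 13.6]{Lus91})}.
 \item There are $\sharp\Irr\Lambda$ isomorphism classes of Lusztig sheaves on $E$.
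\end{enumerate}
\end{theorem}

Both numbers in (3) are the dimension of the degree $\dd$ part of one half of the quantum group, by \cite[Theorem 10.17]{Lus91} and \cite[Theorem 5.3.2]{KS97}.

\subsection{Framed representations}
Let $G$ act on $X=E\times\g$ by $g\cdot(x,p)=(gxg^{-1},gp)$. Note that the action on the second factor is left multiplication. On $T^*X=T^*E\times\g\times\g$, the action and the moment map are
\[
 g\cdot(z,p,q)=(gzg^{-1},gp,qg^{-1}),\qquad \nu(z,p,q)=\mu(z)+pq.
\]
Let $S=\C[T^*X]$. For $c\in\C$, let $J_c\subset S$ be the ideal generated by the functions $\Tr(\xi\nu)-c\Tr\xi$, $\xi\in\g$. We put
\[
 R_c=(S/J_c)^G=S^G/J_c^G,\qquad \MM_c=\Spec R_c.
\]
The Poisson bracket of $S^G$ descends to $R_c$. The $\MM_c$ are affine Nakajima quiver varieties, with dimension vector and framing both equal to $\dd$.

\begin{lemma}\label{nullcone}
The sets $\Lambda\times\g\times\{0\}$ and $\Lambda\times\{0\}\times\g$ lie in the null cone of $T^*X$.
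\end{lemma}
\begin{proof}
A scalar $s\in\C^*\subset G$ sends $(z,p,q)$ to $(z,sp,s^{-1}q)$. If $p=0$ or $q=0$, the orbit closure therefore contains $(z,0,0)$. If $z$ is nilpotent, it then contains $0$.
\end{proof}

\begin{lemma}\label{smooth}
The scheme $\MM_1$ is a smooth affine symplectic variety of dimension $2n$.
\end{lemma}
\begin{proof}
Suppose that $g$ fixes $(z,p,q)\in\nu^{-1}(1)$. The subspace $W=\im(g-1)$ is $z$-stable and killed by $q$. Hence $\mu(z)$ restricts to the identity of $W$. This restriction is a sum of commutators, so taking its trace gives $W=0$. Thus $G$ acts freely on $\nu^{-1}(1)$. It follows that $\nu$ is a submersion along this fibre and that all orbits in it are closed. The Hamiltonian reduction $\MM_1$ is then smooth and symplectic, of dimension $2\dim X-2\dim G=2n$.
\end{proof}

\subsection{The middle cohomology}
Let $U\subset\nu^{-1}(0)$ be the open set of triples $(z,p,q)$ such that $\ker q$ contains no nonzero $z$-stable graded subspace.

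\begin{theorem}[Nakajima, {\cite[Corollaries 4.2 and 5.5]{Nak94}, \cite[\S 3]{Nak98}}]\label{nakajima}
The group $G$ acts freely on $U$, and the geometric quotient $U/G$ is projective over $\MM_0$. It is diffeomorphic to $\MM_1$, and homotopy equivalent to its fibre $\LL$ over the origin of $\MM_0$.
\end{theorem}

The description of $\LL$ in the next proof is also Nakajima's (\cite[\S 5]{Nak94}).

\begin{proposition}\label{betti}
We have $\dim H^{2n}(\MM_1,\C)\leq\sharp\Irr\Lambda$.
\end{proposition}
\begin{proof}
The preimage of $\LL$ in $U$ is the intersection of $U$ with the null cone. Let $(z,p,q)$ belong to it. Then $z$ is nilpotent. For each path $\gamma$ of the doubled quiver, possibly of length zero, the entries of $qz_\gamma p$ are invariants of positive degree, so they vanish. The $z$-stable graded subspace generated by $\im p$ thus lies in $\ker q$. This forces $p=0$, and so $z\in\Lambda$.

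Together with Lemma \ref{nullcone}, this shows that $\LL$ is the quotient of an open subset of $\Lambda\times\{0\}\times\g$ by a free action of $G$. Hence $\LL$ has at most $\sharp\Irr\Lambda$ irreducible components, all of dimension $n$. As $\LL$ is projective, their number is the dimension of $H^{2n}(\LL,\C)\simeq H^{2n}(\MM_1,\C)$.
\end{proof}

\section{A family of spaces of traces}\label{traces}

\subsection{Definition of the family}
Let $D$ be the algebra of polynomial differential operators on $X$, and let $A=\C[\hbar,t]$. Let $\DD$ be the homogenized version of $D$ over $A$. It is generated by linear coordinates $y_i$ on $X$ and elements $\partial_i$, with relations
\[
 [y_i,y_j]=[\partial_i,\partial_j]=0,\qquad[\partial_i,y_j]=\hbar\delta_{ij}.
\]
We grade it by $\deg y_i=\deg\partial_i=1$ and $\deg\hbar=\deg t=2$. Writing the $y_i$ to the left of the $\partial_i$ gives a $G$-equivariant isomorphism of graded $A$-modules $\DD\simeq S\otimes A$. The operation $\hbar^{-1}[-,-]$ is well defined on $\DD$, and reduces to the Poisson bracket at $\hbar=0$.

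For $\xi\in\g$, let $v_\xi=\sum_i(\xi\cdot y)_i\partial_i$ be the vector field of the action of $\xi$ on $X$, viewed in $D$ or in $\DD$. Its image at $\hbar=0$ is $\Tr(\xi\nu)$. We define $\HH$ to be the cokernel of the $A$-linear map
\[
 (\DD^G\otimes_A\DD^G)\oplus(\DD\otimes\g)^G\longrightarrow\DD^G
\]
given on the two summands by
\[
 P\otimes P'\mapsto\hbar^{-1}[P,P']\qquad\text{and}\qquad \sum_jP_j\otimes\xi_j\mapsto\sum_jP_j\,(v_{\xi_j}-t\Tr\xi_j).
\]
Both formulas are homogeneous, so $\HH$ is a nonnegatively graded $A$-module. For $(b,c)\in\C^2$, let $H_{b,c}=\HH/(\hbar-b,t-c)\HH$ be its fibre.

Specialization commutes with cokernels, and with invariants since $\DD\simeq S\otimes A$. As taking $G$-invariants is exact, we obtain
\begin{align}
 H_{0,c}&=R_c/\{R_c,R_c\},\label{classical}\\
 H_{1,k}&=D^G/\big([D^G,D^G]+K_k^G\big),\qquad\text{where }K_k=\sum_{\xi\in\g}D\,(v_\xi-k\Tr\xi).\label{quantum}
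\end{align}
Here $\{R_c,R_c\}$ and $[D^G,D^G]$ denote the linear spans of the brackets.

\subsection{Semicontinuity}

\begin{proposition}\label{semicont}
For all sufficiently large integers $k$, we have $\dim H_{1,k}\leq\sharp\Irr\Lambda$.
\end{proposition}
\begin{proof}
By \eqref{classical} and Lemma \ref{finite}, $H_{0,0}$ is finite-dimensional. By the graded Nakayama lemma, $\HH$ is a finitely generated $A$-module. The function $(b,c)\mapsto\dim H_{b,c}$ is therefore upper semicontinuous for the Zariski topology. It is also invariant under dilations of $\C^2$, because $\HH$ is graded and $\deg\hbar=\deg t$. Hence, for all but finitely many $k\geq1$,
\[
 \dim H_{1,k}=\dim H_{1/k,1}\leq\dim H_{0,1}.
\]
By \eqref{classical} and Lemmas \ref{smooth} and \ref{derham}, $H_{0,1}\simeq H^{2n}(\MM_1,\C)$. We conclude by Proposition \ref{betti}.
\end{proof}

\section{Proof of the main theorem for loop-free quivers}\label{proofmain}

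\subsection{From perverse sheaves to finite-dimensional modules}
Let $\mathscr{F}$ be a simple $G$-equivariant perverse sheaf on $E$ with $SS(\mathscr{F})\subset\Lambda$. Since $G$ is connected, forgetting the equivariant structure preserves simplicity and does not identify non-isomorphic objects. We apply the Riemann--Hilbert correspondence and take global sections (\cite[Chapter 7 and \S 11.5]{HTT08}, \cite[Theorem 11.3.3]{KS90}). This gives a simple module $M$ over the algebra of differential operators on $E$, which determines $\mathscr{F}$ and has characteristic variety $SS(\mathscr{F})$. It is \emph{equivariant}: it carries a rational $G$-action, compatible with the action on differential operators, whose derivative at $\xi\in\g$ is minus the vector field of $\xi$.

Let $N=M\otimes\C[\g]$ be the pull-back of $M$ to $X$. We regard its elements as polynomial maps $u:\g\to M$. It is an equivariant $D$-module, for the action
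\[
 (g\cdot u)(p)=g\cdot u(g^{-1}p),
\]
and its characteristic variety is $SS(\mathscr{F})\times\g\times\{0\}$. Differentiating in $p$, we see that a nonzero submodule of $N$ contains a nonzero constant map, which generates $N$. So $N$ is simple. It determines $M$, the common kernel of the derivatives in $p$.

For $k\in\N$, consider the space of semi-invariants
\[
 N^{(k)}=\{u\in N\mid g\cdot u=\det(g)^{-k}u\text{ for all }g\in G\}.
\]
It is a $D^G$-module. Differentiating its defining condition gives $v_\xi u=k\Tr(\xi)u$, so that
\begin{equation}\label{killed}
 K_k\,N^{(k)}=0.
\end{equation}

\begin{lemma}\label{semiinv}
The space $N^{(k)}$ is finite-dimensional for all $k$, and nonzero for all sufficiently large $k$.
\end{lemma}
\begin{proof}
A finite-dimensional $G$-stable generating subspace of $N$ and the order filtration of $D$ define a $G$-stable good filtration. Then $\gr N$ is a finitely generated equivariant $S$-module. By Lemma \ref{nullcone}, its support lies in the null cone, so it is killed by a power of the augmentation ideal of $S^G$. By Hilbert's finiteness theorem, each isotypic component of $\gr N$ is finitely generated over $S^G$, and hence finite-dimensional. Since $G$ is reductive, $N\simeq\gr N$ as $G$-modules. This proves the first claim.

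For the second, take $0\neq m\in M$. The orbit map $p\mapsto p\cdot m$, defined for $p\in G$, is an element of $M\otimes\C[G]=M\otimes\C[\g][\det^{-1}]$. For all large $k$, the map
\[
 u(p)=\det(p)^k\,(p\cdot m)
\]
is therefore a nonzero element of $N$, and it satisfies $g\cdot u=\det(g)^{-k}u$.
\end{proof}

\subsection{Proof of Theorem \ref{bound}}
Let $\mathscr{F}_1,\dots,\mathscr{F}_r$ be pairwise non-isomorphic simple equivariant perverse sheaves with singular support in $\Lambda$. The associated $D$-modules $N_1,\dots,N_r$ are simple and pairwise non-isomorphic. Choose $k$ so large that Proposition \ref{semicont} applies and all the $N_l^{(k)}$ are nonzero. By Lemma \ref{semiinv}, we can define
\[
 \tau_l:D^G\to\C,\qquad P\mapsto\Tr\big(P\mid N_l^{(k)}\big).
\]
This linear form vanishes on commutators and, by \eqref{killed}, on $K_k^G$. By \eqref{quantum}, it is a linear form on $H_{1,k}$.

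Let us check that $\tau_1,\dots,\tau_r$ are linearly independent. The projection of $\bigoplus_lN_l$ onto $N_j$ commutes with all $D$-endomorphisms of this semisimple module. By the Jacobson density theorem, it agrees on the finite-dimensional subspace $\bigoplus_lN_l^{(k)}$ with the action of some $P_j\in D$. Thus $P_j$ acts on $N_l^{(k)}$ by the scalar $\delta_{jl}$. So does every $G$-translate of $P_j$, because $N_l^{(k)}$ is $G$-stable. Averaging over a maximal compact subgroup of $G$, we may assume that $P_j\in D^G$. Then
\[
 \tau_l(P_j)=\delta_{jl}\dim N_l^{(k)},
\]
which proves the independence. Consequently $r\leq\dim H_{1,k}\leq\sharp\Irr\Lambda$.\qed

\subsection{Proof of Theorem \ref{main} for loop-free quivers}
By Theorem \ref{known}, the Lusztig sheaves provide $\sharp\Irr\Lambda$ pairwise non-isomorphic simple equivariant perverse sheaves with singular support in $\Lambda$. By Theorem \ref{bound}, there are no others.\qed

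\begin{remark}
The usual bound on $\dim H_{1,k}$, valid for every $k$, is $\dim H_{0,0}$ (\cite[\S 3]{ES18}). Identifying the latter with a Betti number is the subject of a conjecture of Etingof and Schedler, listed as open for quiver varieties in \cite{ES18}. We avoid this question because the same sheaves give traces for all large $k$.
\end{remark}

\section{The case of the Jordan quiver}\label{jordan}
Here $E=\mathfrak{gl}_d$, with the adjoint action of $\GL_d$. As in \cite[\S 10.4.2]{Hen20}, the nilpotent variety is
\[
 \Lambda_d=\{(x,x^*)\in\mathfrak{gl}_d\times\mathfrak{gl}_d\mid[x,x^*]=0\text{ and $x^*$ is nilpotent}\}.
\]
It contains the variety obtained by reading Section \ref{nilvar} literally, so the theorem for that variety follows as well. The argument is classical (see \cite{Mir04} and \cite[\S 10.4.2]{Hen20}). We arrange it as a count.

\begin{proof}[Proof of Theorem \ref{main} for the Jordan quiver]
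Let $\mathscr{F}$ be a simple equivariant perverse sheaf with $SS(\mathscr{F})\subset\Lambda_d$. On $\Lambda_d$ the product $xx^*$ is nilpotent, so $\Tr(xx^*)=0$. Hence the cohomology sheaves of $\mathscr{F}$ are locally constant along the orbits of dilations (\cite[Proposition 5.4.5]{KS90}). The Fourier--Sato transform is an autoequivalence of the category of equivariant perverse sheaves with this property, and it exchanges $x$ and $x^*$ in singular supports, up to sign (\cite[Theorem 5.5.5 and Proposition 10.3.18]{KS90}). The transform of $\mathscr{F}$ is thus a simple equivariant perverse sheaf on the nilpotent cone. Since centralizers in $\GL_d$ are connected, there is exactly one such sheaf for each nilpotent orbit. The number of possible $\mathscr{F}$ is therefore at most the number of partitions of $d$.

Now let $\pi$ be the projection to $E$ of the variety of pairs $(x,F)$, with $F$ a complete $x$-stable flag. Over the regular semisimple locus, it is a connected Galois covering with group $\mathfrak{S}_d$. By the decomposition theorem, $\pi_*\underline{\C}$ provides pairwise non-isomorphic Lusztig sheaves indexed by the partitions of $d$. The image of the differential of $\pi$ at $(x,F)$ is $\mathfrak{b}+[\mathfrak{gl}_d,x]$, where $\mathfrak{b}$ is the Borel subalgebra preserving $F$. An element $x^*$ orthogonal to this image is nilpotent and commutes with $x$. By \cite[Proposition 5.4.4]{KS90}, these Lusztig sheaves have singular support in $\Lambda_d$. By the first paragraph, they exhaust the possible $\mathscr{F}$.
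\end{proof}

\appendix
\section{Poisson traces}
Both lemmas below are known, and the proofs are the standard ones (\cite{ES10,ES18}).

\begin{lemma}\label{derham}
Let $Z=\Spec R$ be a smooth affine symplectic variety of pure dimension $2n$. Then $R/\{R,R\}\simeq H^{2n}(Z,\C)$.
\end{lemma}
\begin{proof}
We may assume $n\geq1$. Let $\omega$ be the symplectic form. Multiplication by $\omega^n$ identifies $R$ with the algebraic $2n$-forms, and multiplication by $\omega^{n-1}$ identifies $1$-forms with $(2n-1)$-forms. The exact $2n$-forms are therefore spanned by the forms
\[
 d(f\,dg\wedge\omega^{n-1})=\pm\tfrac1n\{f,g\}\,\omega^n,\qquad f,g\in R.
\]
So $R/\{R,R\}$ is the algebraic de Rham cohomology of $Z$ in degree $2n$, and Grothendieck's comparison theorem applies.
\end{proof}

\begin{lemma}[Etingof--Schedler, {\cite[Theorem 3.1]{ES10}, \cite[Example 2.16]{ES18}}]\label{finite}
The space $R_0/\{R_0,R_0\}$ is finite-dimensional.
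\end{lemma}
\begin{proof}
The scheme $\MM_0$ is the Hamiltonian reduction of a symplectic vector space by a reductive group. Its reduced subscheme is therefore a finite union of symplectic leaves, that is, of smooth locally closed subvarieties whose tangent spaces are spanned by the Hamiltonian vector fields (\cite[\S 2.3]{Los17}).

Write $R_0=\C[V]/J$ for an affine space $V$, and lift the derivations $\{f,-\}$, $f\in R_0$, to vector fields on $V$. Let $D_V$ be the algebra of differential operators on $V$, and let $L$ be its quotient by the right ideal generated by $J$ and these vector fields. The characteristic variety of $L$ lies in the union of the conormal bundles to the leaves, so $L$ is holonomic. Its top de Rham cohomology
\[
 L\otimes_{D_V}\C[V]=R_0/\{R_0,R_0\}
\]
is then finite-dimensional (\cite[\S 3.2]{HTT08}).
\end{proof}

\end{document}
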